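\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Tensor products restricted to subgroups]{Unique decomposition of tensor products\\ on restriction to subgroups}
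\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rajan, the irreducible factors of a tensor product of representations of a complex simple Lie algebra can be recovered from its character. We recover them from the restriction of the character to a fixed torus of dimension at most three. For a classical group the standard subgroup $GL(3)$ suffices. We also determine the symmetric subgroups which suffice, and show that every subgroup of rank at least two recovers the factors of generic highest weight.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra, and let $V_1,\dots,V_n$ and $V'_1,\dots,V'_m$ be non-trivial, irreducible, finite dimensional $\fg$-modules. Rajan \cite{R1} proved that an isomorphism of $\fg$-modules
\begin{equation}\label{iso}
V_1\otimes\cdots\otimes V_n\simeq V'_1\otimes\cdots\otimes V'_m
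\end{equation}
forces $m=n$ and, after reordering, $V_i\simeq V_i'$. We show that it is enough to have (\ref{iso}) over a much smaller subalgebra.

By a subalgebra we mean the Lie algebra of a connected reductive subgroup. We say that a subalgebra $\fk$ {\em determines the factors} if Rajan's conclusion follows whenever (\ref{iso}) holds as $\fk$-modules. We add ``up to $\sigma$'' if each $V_i'$ is allowed to be replaced by its twist under the automorphism $\sigma$.

\begin{theorem}\label{main}
{\rm (a)} Every simple Lie algebra has a toral subalgebra of dimension at most three which determines the factors. For $\mathfrak{sl}_N$ there is one of dimension at most two.

{\rm (b)} The standard subalgebra $\mathfrak{gl}_3$ determines the factors for $\mathfrak{sl}_N$ $(N\geq4)$, and for $\mathfrak{so}_{2N+1}$ and $\mathfrak{sp}_{2N}$ $(N\geq 3)$. For $\mathfrak{so}_{2N}$ $(N\geq4)$ it does so up to the diagram involution, which fixes $\mathfrak{gl}_3$.
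\end{theorem}

Here $\mathfrak{gl}_3$ sits in $\mathfrak{sl}_N$ as the traceless matrices ${\rm diag}(X,c,\dots,c)$. In the other cases it acts on a pair of dual isotropic subspaces of dimension three. There is no condition on the highest weights or on the number of factors.

\begin{corollary}
Let $\fs$ be the toral subalgebra of Theorem \ref{main}(a), and let $V,V'$ be irreducible $\fg$-modules. If ${\rm End}(V)$ and ${\rm End}(V')$ are isomorphic as $\fs$-modules, then $V'$ is isomorphic to $V$ or to $V^*$ as a $\fg$-module.
\end{corollary}

For symmetric subalgebras we have a complete answer. It says when the factors of a finite dimensional tensor product for a real form can be read off from its $K$-types.

\begin{theorem}\label{sym}
Let $\sigma$ be an involution of $\fg$. Then $\fg^\sigma$ determines the factors up to $\sigma$, unless $\fg=\mathfrak{sl}_N$ and $\sigma$ is outer. In the excluded case the conclusion holds when $m,n\leq 2$, and for every $N\geq3$ it fails when $m=n=3$.
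\end{theorem}

So a statement about all subalgebras has to leave out some weights. Let $\fs$ be a Cartan subalgebra of $\fk$, contained in a Cartan subalgebra $\fh$ of $\fg$. Let $\Gamma_\fs$ be the group of diagram automorphisms which agree on $\fs$ with some element of the Weyl group. Twisting by $\Gamma_\fs$ does not change the restriction of a module to $\fk$.

\begin{theorem}\label{generic}
Let $\fk\subset\fg$ be any subalgebra of rank at least two. There is a non-zero polynomial $\Pi$ on $\fh^*$ with the following property. If {\rm(\ref{iso})} holds as $\fk$-modules and $\Pi(\lambda)\neq0$, then the two sides have the same number of factors with highest weight in $\Gamma_\fs\lambda$.
\end{theorem}

The remaining factors in Theorem \ref{generic} are arbitrary. The hypothesis on the rank cannot be dropped (Remark \ref{principal}). We have not been able to decide whether the dimensions in Theorem \ref{main}(a) can be lowered further.

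Venkatesh and Viswanath \cite{VV} gave a second proof of Rajan's theorem, using the logarithm of the Weyl numerator, and extended it to symmetrizable Kac--Moody algebras. The irreducibility of Weyl numerators was studied in \cite{DZ} and \cite{R2}. All of these works use the whole Cartan subalgebra. Restriction to fixed point subalgebras was taken up by Nadimpalli and Pattanayak \cite{NP1}, and in \cite{RKVV} for highest weights invariant under the automorphisms. The closest work is \cite{NP2}. It proves uniqueness for one factor when $\fk$ has semisimple rank at least two and contains a regular nilpotent element, and for two factors in the cases $\mathfrak{so}_{2N-1}\subset\mathfrak{so}_{2N}$, $F_4\subset E_6$ and $G_2\subset\mathfrak{so}_8$. For one factor and the principal $\mathfrak{sl}_2$, see \cite{L}.

Our method extends Rajan's argument with roots of unity for $\mathfrak{sl}_2$: we look for a hypersurface on which just one of the restricted characters vanishes. After some preliminaries, we find such hypersurfaces in Section 3 by local expansions. In Section 4 they consist of collinear triples of points on a plane curve. Section 5 uses both constructions to prove Theorem \ref{sym}. In Section 6 we deduce Theorem \ref{generic} from an irreducibility lemma and a finiteness theorem for atypical intersections in tori. This way of studying sparse polynomials goes back to Schinzel, Bombieri and Zannier; see \cite{AS}.

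\section{Preliminaries}

Let $\Phi$ be the root system of $(\fg,\fh)$, with simple roots $\alpha_i$ and Weyl group $W$. The {\em labels} of a dominant weight $\lambda$ are the positive integers $a_i=\langle\lambda+\rho,\alpha_i^\vee\rangle$. Put $x_i=e^{-\alpha_i}$ and
\[ N_\lambda=e^{-\lambda-\rho}\sum_{w\in W}\epsilon(w)e^{w(\lambda+\rho)}.\]
This is a polynomial in the $x_i$ with constant term $1$, and the irreducible character is $\chi_\lambda=e^\lambda N_\lambda/N_0$.

Two $\fg$-modules are isomorphic over $\fk$ exactly when their characters agree on $\fs$. After adding trivial factors to one side, (\ref{iso}) becomes $\prod\chi_\lambda^{m_\lambda}=1$ on $\fs$, with integers $m_\lambda$ of sum zero. If $\fs$ contains a regular dominant element, this gives a {\em relation}
\begin{equation}\label{rel}
\prod_\lambda N_\lambda^{m_\lambda}=1\quad\text{on }\fs .
\end{equation}
We combine weights which differ by an allowed twist, and say that $\lambda$ {\em occurs} if $m_\lambda\neq0$. We have to show that no weight occurs. The following facts will be used.

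\begin{enumerate}
\item[(N1)] Setting $x_i=0$ for $i$ outside a set of nodes $J$ gives the numerator $N^J_\lambda$ of the subdiagram $J$, with the same labels. If $J$ omits only the node $k$, then $N_\lambda$ is expanded in powers of $x_k$ by summing over cosets of $W_J$. The expansion begins with $N_\lambda^J-x_k^{a_k}N'$, where $N'$ is the numerator of $J$ with labels $a_j-a_k\langle\alpha_k,\alpha_j^\vee\rangle$ \cite[Corollary 2]{R1}.

\item[(N2)] We have $\log N_\lambda=\sum_JL_J$, summed over the connected subdiagrams. Here $L_J$ depends only on the labels and variables of $J$, and equals $-\prod_{j\in J}x_j^{a_j}$ times a power series with constant term $1$ \cite[\S\S3--4]{VV}. In particular the $N_\lambda$ are multiplicatively independent on $\fh$, which is Rajan's theorem.

\item[(N3)] Write $N(c,c')$ for the numerator of type $A_2$ with labels $c,c'$, and let $e=\gcd(c,c')$. If $c\neq c'$, the polynomial $N(c,c')/N(e,e)$ is irreducible over $\C$ \cite{DZ}, \cite{R2}. Let $Z_{c,c'}$ be the curve it defines. Its Newton polygon has dimension two, so $Z_{c,c'}$ is not a coset of a subtorus. On the coordinate axes the polynomial becomes $(1-x_1^c)/(1-x_1^e)$ and $(1-x_2^{c'})/(1-x_2^e)$, which determine $(c,c')$. As $N(e,e)$ is a product of binomials, $N(c,c')$ has a simple zero along $Z_{c,c'}$, and no other numerator of type $A_2$ vanishes there.
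\end{enumerate}

\begin{lemma}\label{local}
Let $\cO$ be the local ring of an irreducible hypersurface $Z$ in a torus. Suppose that {\rm(\ref{rel})} is a relation among elements of a power series ring over $\cO$. If $\lambda$ occurs and the constant term of $N_\lambda$ has a simple zero along $Z$, then $N_\lambda$ divides $N_\mu$ for another weight $\mu$ which occurs. If the constant term of $N_\mu$ also has a simple zero, then the coefficients of positive degree in $\log(N_\lambda/N_\mu)$ have no pole along $Z$.
\end{lemma}

\begin{proof}
The power series ring is factorial and $N_\lambda$ is a prime element of it. Under the second hypothesis, $N_\lambda/N_\mu$ is a unit.
\end{proof}

We call $\mu$ a {\em partner} of $\lambda$ along $Z$.

\section{Toral subalgebras of small dimension}

We prove Theorem \ref{main}(a) in this section.

\subsection{$SL(N)$}
Put $B=N4^N$, and let $\fs$ be spanned by the traceless parts of $(0,1,\dots,N-1)$ and $(1,B,\dots,B^{N-1})$. Write $\lambda+\rho=(l_1>\dots>l_N=0)$. Up to a monomial, the restricted numerator is $\det(z_i^{l_j})$, where $z_i=u^iv^{B^i}$ for $0\leq i<N$.

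Suppose that some weight occurs. Let $M$ be the largest value of $l_1$ among such weights, and let $q$ be a primitive $M$-th root of unity. At $(u,v)=(q,1)$ we get the Vandermonde determinant of the $q^{l_j}$, which vanishes exactly when $l_1=M$. In that case subtract the last column from the first. We see that the differential at this point is a non-zero multiple of $\sum c_i\,dz_i/z_i$, where
\[ \sum_i c_iT^i=\prod_{j=2}^N(T-q^{l_j}).\]
Since $T=1$ is a simple root, $\sum ic_i\neq0$. So the numerator has a single smooth branch through $(q,1)$.

Some other weight which occurs must share this branch. Let $c'$ be its vector of coefficients. Equality of the tangent lines gives
\[\sum_i B^i\xi_i=0,\qquad \xi_i=c_i\sum_k kc'_k-c_i'\sum_k kc_k.\]
The $\xi_i$ are algebraic integers whose conjugates all have absolute value less than $B$. The first non-zero $\xi_i$ would be divisible by $B$, which its norm forbids. Hence $c'=c$, so the two weights are equal. This is a contradiction.

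\subsection{The general case}
We may assume that the rank is at least four. The Dynkin diagram consists of a path $1,\dots,m$ and, in types $D$ and $E$, one more node $0$ joined to a node $t$. We take $t=m-1$ in type $D$ and $t=m-2$ in type $E$. In types $B$ and $C$ we put the double bond at $\{m-1,m\}$. Define $\fs\simeq\C^3$ by letting $\alpha_j$ restrict to
\[\beta_j=c\,(1,j,j^2)\quad(j\geq1),\qquad \beta_0=(1,0,0).\]
Here $c=t(t-1)/2$ in types $D$ and $E$, and $c=1$ otherwise.

Let $F$ be $\{j,j+1\}$ or $\{j\}$. The coefficients of $(u-j)(u-j-1)$, respectively $(u-j)^2$, give a linear form which we call the {\em level}. It vanishes on $\beta_i$ for $i\in F$, and is positive on the other $\beta_i$. So the restricted $N_\lambda$ can be expanded by level, with constant term $N^F_\lambda$. For $F=\{t-1,t\}$, the vectors $\beta_0$ and $\beta_{t+1}$ have the same level.

Suppose that $\lambda\neq\mu$ have the same labels on $F$. Call a node $k$ a {\em first difference} if it is the only node on the path from $F$ to $k$ where their labels differ. Let $B_k$ be the product of the $x_i^{\min(a_i(\lambda),a_i(\mu))}$ over the nodes of this path outside $F$. Let $N_k$ be the numerator of $F$ with one label raised as in (N1), using the exponent in $B_k$ of the node of the path next to $F$.

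\begin{lemma}\label{first}
Apart from terms free of the variables of $F$, and terms divisible by some $B_kx_i$ with $i\notin F$, the series $\log(N_\lambda/N_\mu)$ equals
\[\sum_k\pm B_kN_k/N^F_\lambda,\]
the sum being over the first differences.
\end{lemma}

\begin{proof}
If $J$ meets $F$ and $L_J$ does not cancel, then $J$ contains the path to a first difference $k$. By (N2), $B_k$ then divides $L_J$. It remains to find the coefficient of $B_k$. Only the weight with the smaller label at $k$ contributes to it.

Set the variables outside $F$ and the path equal to zero. By (N1), the coefficient of $x_k^{a_k}$ in the logarithm is $-N'/N$. Here $N$ and $N'$ are numerators for the diagram with $k$ deleted, and they differ only in that $N'$ has a larger label at the preceding node $i$. If $i\notin F$, then by (N1) the coefficient of $x_i^{a_i}$ in $-N'/N$ has the same form, with $i$ in place of $k$. Continue until $F$ is reached.
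\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We go through the following pairs $F$ in order:
\begin{itemize}
\item types $A,B,C$: $\{j,j+1\}$ for $j=1,\dots,m-2$;
\item type $F_4$: $\{1,2\}$ and $\{3,4\}$;
\item types $D,E$: $\{j,j+1\}$ for $j=1,\dots,t$, preceded in type $E$ by $\{m-1,m\}$.
\end{itemize}
Each is of type $A_2$. We claim that every weight which occurs has equal labels on $F$.

Suppose that $\lambda$ occurs and has labels $a\neq a'$ on $F$. Let $Z$ be a component of the pull-back of $Z_{a,a'}$ to the torus whose characters are those of level zero. Let $\mu$ be a partner along $Z$. By (N3), $\mu$ agrees with $\lambda$ on $F$. It therefore agrees with $\lambda$ at all nodes tied to $F$ by the earlier pairs. So there is either one first difference, or there are two, one of which is the node $0$.

By (N3), $N_k$ does not vanish on $Z$. If a single $B_k$ has the least level, Lemma \ref{first} produces a pole along $Z$. Suppose instead that $B_0$ and $B_k$ have the same level. If $t\notin F$, the two paths start alike, and $N_0=N_k$. Otherwise $F=\{t-1,t\}$ and $k=t+1$. Then $B_0$ and $B_k$ have the same exponent by our choice of $c$, and again $N_0=N_k$. The characters $B_0$ and $B_k$ are distinct on $\fs$, because $\beta_0$ is not in the cone of the other $\beta_i$. As $Z$ is not a coset, $B_0\pm B_k$ does not vanish on it, and we again get a pole. This contradicts Lemma \ref{local}, and the claim follows.

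In types $A,B,C,F_4$, a weight which occurs is now determined by its labels on the one remaining pair of adjacent nodes. Take constant terms for that pair, and apply Rajan's theorem in rank two.

In types $D,E$, all weights which occur have $a_1=\dots=a_m$. Let $M$ be their largest label, attained by $\lambda$ at $i\in\{0,t\}$. Take $F=\{i\}$, and let $Z$ be a point where $x_i$ is a primitive $M$-th root of unity. A partner has label $M$ at $i$. The only first difference is the other node $k$ of $\{0,t\}$, and $N_k=1-x_i^{M+a}$ with $0<a<M$. This gives a pole once more.
\end{proof}

\section{Restriction to $GL(3)$}

\subsection{A plane curve}
Let $\fg$ be classical, with the usual coordinates $\theta_1,\dots,\theta_n$, and write $\lambda+\rho=l=(l_1>\dots>l_n)$. In type $A$ we take $l$ up to translation. In type $D$ we replace $l_n$ by $|l_n|$. Define
\[
\begin{array}{llll}
\text{type }A: & y_j=e^{l_j\theta}, & \cD=d/d\theta, & r=n-1,\\
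\text{types }B,C: & y_j=\sinh(l_j\theta)/l_j,\quad & \cD=d^2/d\theta^2,\quad & r=2n-1,\\
\text{type }D: & y_j=\cosh(l_j\theta), & \cD=d^2/d\theta^2, & r=2n-2.
\end{array}
\]
Then $\cD y_j=s_jy_j$, where $s_j$ is $l_j$ or $l_j^2$. The divided difference
\[F=\sum_j\frac{y_j}{\prod_{k\neq j}(s_j-s_k)}\]
vanishes to order exactly $r$ at $\theta=0$. Outside type $A$ we have $r\geq5$.

The Weyl numerator is a constant multiple of $\det(y_j(\theta_i))$, provided that in type $D$ we first put $\theta_n=0$. Its leading term as $\theta_4,\dots,\theta_n\to0$ is found by replacing the last $n-3$ rows by $(s_j^k)_j$, for $0\leq k\leq n-4$. The combinations of the $y_j$ annihilated by these rows are spanned by $F,\cD F,\cD^2F$. Hence, up to a constant and a monomial, $\chi_\lambda$ restricts on the torus of $\mathfrak{gl}_3$ to $D_l/D_\rho$, where
\[D_l=\det\big(\cD^{k-1}F(\theta_i)\big)_{1\leq i,k\leq3}.\]

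Let $d$ be the greatest common divisor of the differences of the exponents of $F$. We call the elements of $(2\pi i/d)\Z$ {\em periods}. We call $l$ {\em special} if $F$ is a constant multiple of
\[e^{c\theta}\sinh^r(d\theta/2)\ \text{ in type }A,\qquad \sinh^r(d\theta/2)\cosh^\kappa(d\theta/2)\ \text{ otherwise},\]
with $\kappa\in\{0,1\}$.

\begin{proposition}\label{surface}
Suppose that $l$ is not special. Then $D_l$ has a simple zero along an irreducible surface $\Sigma_l$, in the torus with coordinates $e^{\theta_i}$, on which no $D_{l'}$ with $l'\neq l$ vanishes. On each other component of the zero set of $D_l$, either some $\theta_i$ is constant or some $\theta_i\pm\theta_j$ is a period.
\end{proposition}

Put $\xi=\cD F/F$ and $\eta=\cD^2F/F$. These are rational functions of $z=e^\theta$, finite at $z=0,\infty$. Let $\phi=(1:\xi:\eta):\PP^1\to\PP^2$. Its image $\Gamma$ is a curve of some degree $m\geq2$. The map $\phi$ is invariant under the finite group $G$ generated by the periods and, outside type $A$, by $\theta\mapsto-\theta$.

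\begin{lemma}\label{birat}
Every zero of $F$ of order $r$ is a period, and $\PP^1/G$ is the normalization of $\Gamma$.
\end{lemma}

\begin{proof}
Write $F=\sum c_ee^{e\theta}$ with all $c_e\neq0$, and let $\theta_0$ be a zero of order $r$. If there are $r+1$ exponents, then $F(\theta+\theta_0)$ is proportional to $F$, by the Vandermonde determinant. Otherwise we are in type $D$ with $l_n\neq0$, and there are $r+2$ exponents. Then $F(\theta+\theta_0)$ is a combination of $F$ and $\int_0^\theta F$, so $e^{e\theta_0}=A+B/e$ for each exponent $e$. Multiplying the equations for $\pm l_j$ gives $A^2-B^2/l_j^2=1$ for all $j$, whence $B=0$. In both cases $\theta_0$ is a period.

Consider a pole of $\xi$ at which $F$ has order $k$. There $\eta/\xi^2$ takes the value $(k-1)/k$ in type $A$. In the other types it takes the value $0$ for $k\leq3$, and $(k-2)(k-3)/k(k-1)$ for $k\geq4$. Only $k=r$ gives the value taken at $\theta=0$. So the fibre through $\theta=0$ of the map from $\PP^1$ to the normalization consists of periods. At each of them the ramification index is at most the order of the pole of $\xi$, which is the order of $\cD$. The degree of the map is therefore at most $|G|$.
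\end{proof}

If $m\geq3$, let $\Sigma_l\subset(\PP^1)^3$ be the closure of the set of triples whose images are three distinct points on a general line. Such a line is transversal to $\Gamma$, so $D_l$ has a simple zero along $\Sigma_l$. The other components of the zero set come from common zeros of $F,\cD F,\cD^2F$, or from $\phi(z_i)=\phi(z_j)$. By Lemma \ref{birat} they are as described in the proposition.

\begin{lemma}\label{irred}
If $m\geq3$, then $\Sigma_l$ is irreducible.
\end{lemma}

\begin{proof}
Put $C=\PP^1/G$. The uniform position theorem says that the monodromy group of a general line section of $\Gamma$ is $S_m$ \cite[Chapter III, \S1]{ACGH}. So the image $I$ of $\Sigma_l$ in $C^3$ is irreducible. The monodromy group of the projection from a general point of $\Gamma$ is normal in the stabilizer $S_{m-1}$. It contains a transposition, since a general tangent line meets $\Gamma$ again at a general point. Hence it is $S_{m-1}$, and the first projection $I\to C$ has irreducible general fibre.

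The group $G^3$ permutes the components of $\Sigma_l$ transitively. By the above, the stabilizer of a component $\Sigma'$ maps onto the first factor $G$. Thus
\[K=\{g\in G:(g,1,1)\Sigma'=\Sigma'\}\]
is normal in $G$. By symmetry it is enough to prove that $K=G$.

Call $z\in\PP^1$ {\em good} if $\Gamma$ has multiplicity at most $m-2$ at $\phi(z)$. A general line through $\phi(z)$ then meets $\Gamma$ transversally at two more points. This gives a smooth point $(z,z_2,z_3)$ of $\Sigma_l$. The unique component through it is preserved by the stabilizer $G_z$, acting on the first coordinate. So $K$ contains $G_z$.

At most one point of $\Gamma$ has multiplicity $m-1$, and projection from such a point has degree one on $C$. In type $A$, the points $z=0,\infty$ are fixed by $G$ and have distinct images. One of them is good, and we are done.

In the other types $G$ is dihedral. It is generated by any two of the stabilizers of $z=\infty$, of $\theta=0$ and of $\theta_*=\pi i/d$. We check that at most one of these three points is bad. The first two have distinct images, since $\xi$ is finite at $z=\infty$.

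If $\theta=0$ is bad, then $\xi$ has degree one on $C$. It is then finite at $\theta_*$, so $\theta_*$ has a different image and is good.

Suppose that $z=\infty$ is bad, and put $F_1=(\cD-s_1)F$. The projection from $\phi(\infty)$ is $\cD F_1/F_1$. It has degree one on $C$ and a pole at $\theta=0$, so it is regular at $\theta_*$. Thus $F_1$ solves a second order equation which is regular at $\theta_*$, and it vanishes there to order at most one. Now $F$ and $F_1$ are both even or both odd about $\theta_*$. So $F_1/F$ does not vanish at $\theta_*$, while it does vanish at $z=\infty$. Again $\theta_*$ is good.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
Suppose that $m\geq3$ and that $D_{\tilde l}$ vanishes on $\Sigma_l$. Any two coordinates are independent on $\Sigma_l$, so the $\tilde\phi$-images of a general triple in $\Sigma_l$ are distinct and collinear. By Lemma \ref{irred}, $\Sigma_{\tilde l}=\Sigma_l$. For the line $L$ through two general points $\phi(z_1),\phi(z_2)$, the set $\phi^{-1}(L)$ is obtained from $\{z_1,z_2\}$ by repeatedly completing pairs to triples in $\Sigma_l$. Hence $\phi$ and $\tilde\phi$ define the same linear system. Comparing poles at $\theta=0$, we obtain
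\begin{equation}\label{proj}
\tilde\xi=\xi+\alpha,\qquad\tilde\eta=\eta+\beta\xi+\gamma
\end{equation}
for some constants $\alpha,\beta,\gamma$. It remains to show that $l$ is special if $m=2$, or if (\ref{proj}) holds with $\tilde l\neq l$. Note that $m=2$ makes $\xi$ of degree one on $\PP^1/G$, and $\eta$ a quadratic polynomial in $\xi$.

In type $A$, (\ref{proj}) says that $\tilde F$ is a multiple of $e^{\alpha\theta}F$, so $\tilde l=l$ up to translation. If $m=2$, then $F$ vanishes only at the periods, and $l$ is special.

In the other types put $R=\xi-s_1$, which vanishes at $z=0,\infty$. We have
\begin{equation}\label{eta}
\eta=R''+2R'F'/F+\xi^2 .
\end{equation}
We show in both situations that
\begin{equation}\label{goal}
R=\frac{\rm const}{\sinh^2(d\theta/2)},\qquad \frac{F'}F\in\C\coth\frac{d\theta}2+\C\tanh\frac{d\theta}2 .
\end{equation}
This makes $F$ a multiple of $\sinh^r(d\theta/2)\cosh^\kappa(d\theta/2)$, and the regularity of $R$ at $\pi i/d$ forces $\kappa\in\{0,1\}$.

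If $m=2$, the first half of (\ref{goal}) is clear. Then (\ref{eta}) shows that $R'F'/F$ is a quadratic polynomial in $R$. Its constant term is zero, as we see at $z=\infty$. This gives the second half.

Now assume (\ref{proj}) with $\tilde l\neq l$, and put $p=\tilde F'/\tilde F-F'/F\neq0$. By (\ref{eta}), $R'p$ is a linear polynomial in $R$, and it vanishes at $z=\infty$. So $p=cR/R'$ with $c\neq0$. The first equation of (\ref{proj}) reads
\begin{equation}\label{ric}
p'+p^2+2pF'/F=\alpha .
\end{equation}
At a pole of $R$ of order $e\in\{1,2\}$, where $F$ has order $k$, this gives $\alpha=-c(2k+1)/e$. Comparison with $\theta=0$ yields $2(2k+1)=e(2r+1)$, so $e=2$ and $k=r$. By Lemma \ref{birat} all poles of $R$ are periods, and the first half of (\ref{goal}) follows. Then $p$ is a multiple of $\tanh(d\theta/2)$, and (\ref{ric}) gives the second half.
\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
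The hypothesis says that $\prod D_l^{m_l}$ is a constant times a monomial. By Proposition \ref{surface}, only special $l$ can occur. For these, $\eta$ is quadratic in $\xi$, so $D_l$ is a multiple of $\prod_i F(\theta_i)\prod_{i<j}(\xi(\theta_i)-\xi(\theta_j))$. Up to a constant and a monomial, this is $\prod_i(z_i^d-1)^{n-3}\prod_{i<j}(z_i^d-z_j^d)$ in type $A$, and otherwise
\begin{equation}\label{special}
\prod_i\sinh^{r-4}\frac{d\theta_i}2\cosh^\kappa\frac{d\theta_i}2\ \prod_{i<j}\sinh\frac{d(\theta_i-\theta_j)}2\sinh\frac{d(\theta_i+\theta_j)}2 .
\end{equation}
Consider the divisors $\theta_1-\theta_2=2\pi i/d$ in decreasing order of $d$. They show that, for each $d$, the multiplicities of the special weights with that value of $d$ have sum zero. This finishes type $A$. In the other types we are left with $\prod_d\cosh(d\theta/2)^{m_d}={\rm const}$, where $m_d$ is the multiplicity for $\kappa=1$. For the largest $d$ with $m_d\neq0$, this fails at $\theta=\pi i/d$. \qed

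\section{Involutions}

After conjugation, a Cartan subalgebra of $\fg^\sigma$ is the subspace $\fs\subset\fh$ fixed by the diagram automorphism in the outer class of $\sigma$ \cite[Chapter 8]{Ka}. If $\sigma$ is inner, Theorem \ref{sym} is Rajan's theorem. For $\mathfrak{so}_{2N}$ with $N\geq4$, it follows from Theorem \ref{main}(b). There remain the outer involutions of $\mathfrak{sl}_N$ and $E_6$. Restricting to $\fs$ amounts to identifying the variables of nodes which are interchanged.

\subsection{Three factors for $SL(N)$}
We use a determinant factorization of the kind found in \cite{CK} and \cite{AB}. Fix a set $K=-K$ of $N-3$ integers. For distinct large integers $u,v$, let $V(u,v)$ be the module for which the entries of $\lambda+\rho$ are $K\cup\{-u,u,v\}$.

On $\fs$ the rows of the numerator belong to eigenvalues $z_i^{\pm1}$, together with $1$ if $N$ is odd. Replace each pair of reciprocal rows by their sum and difference, and do the same for each pair of opposite columns. The matrix becomes block triangular. One diagonal block does not involve $v$, and the other is alternating in $u$ and $v$. So the numerator is $\pm\varphi(u)\psi(u,v)$, with $\psi(v,u)=-\psi(u,v)$. Hence, for $u<v<w$,
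\[V(u,v)\otimes V(v,w)\otimes V(w,u)\simeq V(v,u)\otimes V(w,v)\otimes V(u,w)\]
as $\fg^\sigma$-modules. The difference between the extreme entries of $\lambda+\rho$ is unchanged by duality. It equals $u+v$ for the first factor on the left, and it is larger for every factor on the right. So uniqueness fails.

\subsection{Two factors for $SL(N)$}
Suppose that $N_\lambda N_{\lambda'}=N_\mu N_{\mu'}$ on $\fs$. The diagram has one or two central nodes, with variable $y$. Removing them leaves two {\em arms}, whose labels we read from the centre outwards. A {\em half} is an arm together with the central label next to it.

Put $y=0$. By Rajan's theorem, the four arms are the same on both sides. Next put all the other variables equal to zero. For $N$ even this determines the central labels $\{b,b'\}$. For $N$ odd it determines the multiset $\{b,c,b+c,b',c',b'+c'\}$. Its largest element and its total give the two sums $b+c$ and $b'+c'$, and hence the four central labels.

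We claim that the four halves are the same on both sides. If the arms are empty, or if $N$ is even and $b=b'$, this is clear. Let $N$ be even and $b<b'$. Write $A+b$ for the arm $A$ with its first label raised by $b$. The coefficient of $y^b$ in the logarithm is $-N_{A+b}N_{B+b}/N_AN_B$, where $A,B$ are the arms attached to $b$. By Rajan's theorem it determines $\{A,B\}$.

Let $N$ be odd, with $b+c\leq b'+c'$. In (N2), the terms which involve all the variables and have $y$-degree less than $b+c$ come from the halves. Distinct halves have distinct leading monomials. So the halves with central label less than $b+c$ are the same on both sides. If there are at least three of these, the fourth half is determined as well. If there are only two, they make up a common factor. We cancel it, and apply the same argument to the remaining factor. This proves the claim.

If the theorem fails, the halves are paired differently. The relation is then
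\[N_{(A,B)}N_{(A',B')}=N_{(A,B')}N_{(A',B)},\qquad A\neq A',\ B\neq B'.\]
Let $J$ be the shortest interval containing both a node where $A,A'$ differ and a node where $B,B'$ differ. In the logarithm of the ratio of the two sides, $L_{J'}$ cancels unless $J'\supset J$. By (N2), the monomial supported on $J$ whose exponents are the smallest labels has coefficient $\pm1$, and it divides all the other monomials present. It therefore survives restriction to $\fs$, a contradiction.

\subsection{$E_6$: reduction to special weights}
We name the variables and labels as follows:
\[
\begin{array}{l|cccc}
 &\text{short leg}&\text{branch node}&\text{inner nodes}&\text{end nodes}\\ \hline
\text{variable}& z& y& x& w\\
\text{labels}& d& b& a,\ c& p,\ q
\end{array}
\]
Here $p$ is next to $a$, and $q$ is next to $c$. Putting $w=0$ gives the numerator of $D_4$ restricted to the torus of $\mathfrak{gl}_3$. We denote it by $M(a,c)$, suppressing $d$ and $b$. The $D_4$-weight is special exactly when $d=b=e$ and $\{a,c\}$ is $\{e,e\}$ or $\{e,2e\}$, for some $e$.

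Suppose that two inequivalent weights $\lambda,\mu$ have the same $d,b,a,c$. If $a=c$, arrange that $p\leq q$ in both. By (N1), the lowest term in $w$ of $N_\lambda-N_\mu$ is
\begin{equation}\label{lowest}
w^k\big(\epsilon_1M(a+k,c)+\epsilon_2M(a,c+k)\big).
\end{equation}
Here $k$ is the smaller of two unequal end labels, and $\epsilon_1,\epsilon_2\in\{0,\pm1\}$ are not both zero. When $a=c$ they do not have opposite signs. If $\mu$ is a partner of $\lambda$ along a component of $M(a,c)=0$, then (\ref{lowest}) vanishes on that component.

\begin{lemma}\label{sum}
Suppose that $(d,b,a,c)$ is not special, that $a<c$, and that $k>0$. Then $M(a+k,c)\pm M(a,c+k)$ does not vanish on the surface $\Sigma$ which Proposition \ref{surface} attaches to $M(a,c)$.
\end{lemma}

\begin{proof}
Suppose it does. Then the irreducible polynomial $P$ defining $\Sigma$ divides
\[H=\big(M(a+k,c)-M(a,c)\big)\pm\big(M(a,c+k)-M(a,c)\big).\]
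The lowest term of $H$ in $x$ is $x^aN(d,b+a)$, so $P|_{x=0}$ divides $N(d,b+a)$. Let $e=\gcd(a,b,c,d)$. By Proposition \ref{surface}, $P|_{x=0}$ is divisible by $N(d,b)/N(e,e)$. Then (N3) gives $d=b$. Also $b$ divides $a$: either $b=e$, or $1-y^{b+a}$ vanishes at a primitive $b$-th root of unity.

Modulo $y^{a+b}$ we now have
\begin{align*}
M(a,c)\equiv{}&(1-z^b)(1-x^a)(1-x^c)-y^b(1-z^{2b})(1-x^{a+b})(1-x^{c+b})\\
&+y^{2b}z^b(1-z^b)(1-x^{a+2b})(1-x^{c+2b}).
\end{align*}
Let $\zeta$ be a primitive $c$-th root of unity. At $x=\zeta$, the order $j$ of $M(a,c)$ in $y$ is $b$ if $c\neq a+b$. If $c=a+b$, then $a\geq2b$ because the weight is not special, and $j=2b$. In both cases $j<a+b$.

The zero set of $M(a,c)$ is smooth at $(x,y,z)=(\zeta,0,0)$, and on it $x-\zeta$ has order $j$ in $y$. By the last assertion of Proposition \ref{surface}, this branch belongs to $\Sigma$. So $H(\zeta,0,0)=0$, which means that $\zeta^k=1$. But then the displayed formula shows that $H|_{x=\zeta}=O(y^{a+b})$, and that $\partial H/\partial x\neq0$ at $(\zeta,0,0)$. So $H$ has order $j$ on the branch, and does not vanish on it.
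\end{proof}

By Proposition \ref{surface}, Lemma \ref{sum} and (\ref{lowest}), a weight whose $D_4$-part is not special has no partner along $\Sigma$. Hence it does not occur.

\subsection{$E_6$: special weights}
Every weight which occurs now has $d=b=e$ for some $e$, which we call its {\em class}. We measure labels and exponents in units of the largest class present. By a root $\zeta$ of order $r$ we mean the root of unity with $\zeta^s=\exp(2\pi is/r)$ in these units.

A weight of class $1$ has two arms $A,B$. Each is a pair (inner label, end label), and the inner labels are $1,1$ or $1,2$. Let $N_A$ be the numerator of type $A_2$ in the variables $x,w$, and put
\[F_A=N_{A+1}/N_A,\qquad G_A=N_{A+2}/N_A,\]
where the inner label is the one raised. Expanding as in (N1), we have
\begin{align*}
N_\lambda={}&(1-z)N_AN_B-y(1-z^2)N_{A+1}N_{B+1}\\
&+y^2\big((1-z^3)X+z(1-z)N_{A+2}N_{B+2}\big)+\cdots .
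\end{align*}
Here $X$ has one summand for each arm with inner label $1$, and the summand for $A=(1,s)$ is $xN(1,1+s)N_{B+2}$. The coefficients of $y$ and $y^2$ in $\log N_\lambda$ are therefore
\begin{gather}
-(1+z)F_AF_B,\label{y1}\\
(1+z+z^2)\frac X{N_AN_B}+zG_AG_B-\frac12(1+z)^2F_A^2F_B^2 .\label{y2}
\end{gather}
Let $r$ be the largest end label in class $1$. We reach a contradiction in each of four cases, which together cover all possibilities.

\smallskip\noindent
{\em Case 1: $r>2$, and the arm $B=(2,r)$ is present.} This arm belongs to no other class. So there are partners along $Z_B$, with other arms $(1,s)$ and $(1,s')$, where $s<s'\leq r$. By (\ref{y1}), $F_{(1,s)}=F_{(1,s')}$ on $Z_B$. By the three-term Pl\"ucker relation, the numerator of their difference is, up to sign, a monomial times $N(1,1)N(s,s'-s)$. Then (N3) gives $s'=r+2$, which is impossible.

\smallskip\noindent
{\em Case 2: $r>2$ and $(2,r)$ is absent; or $r>1$ and no inner label equals $2$.} The arm $B=(1,r)$ is present in class $1$. The only other class in which it can appear is $1/2$. The curve $Z_B$ passes through $(x,w)=(0,\zeta)$, where $\zeta$ has order $r$.

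The weight with both arms equal to $B$ does not occur. Indeed, it would contribute a double pole along $Z_B$ to the coefficient of $y$ in the logarithm of (\ref{rel}), proportional to $1+z$. The only other double poles come from class $1/2$, and by (\ref{y2}) they are proportional to $(1+z^{1/2})^2$.

So let $\lambda$ have class $1$ and arms $A,B$, where $A=(c,s)$ with $s<r$. Let $\mu$ be a partner along $Z_B$.

Suppose first that $\mu$ has class $1/2$. For this paragraph only, use the units of that class, so that $B=(2,r')$ with $r'>2$. Then $\log N_\lambda$ has no term of degree one in $y$ or in $z$. So (\ref{y1}) is regular for $\mu$, and by (N3) the other arm of $\mu$ is $(1,r')$. The coefficient of $z$ in (\ref{y2}) must also be regular. This requires $xN(1,1+r')+N(3,r')$ to vanish on $Z_B$. But near $(0,\zeta)$ we have $1-w^{r'}=O(x^2)$ on $Z_B$, so this function is $x(1-\zeta)+\cdots\neq0$.

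Hence $\mu$ has class $1$, with other arm $A'\neq A$, and $F_A=F_{A'}$ on $Z_B$. Along $Z_B$ near $(0,\zeta)$,
\[F_{(c,s)}=1+\frac{1-\zeta^{c+s}}{1-\zeta^s}\,x^c+\cdots .\]
For fixed $c<r$ the coefficient determines $s\in(0,r)$, and it vanishes only if $c+s=r$. So $A$ and $A'$ have different inner labels, $r>2$, and after interchanging them we may take $A=(1,r-1)$.

Let $v_t=(1,x^{-t},(xw)^{-t})$. For $t<t'<t''$,
\[[t,t',t'']:=\det(v_t,v_{t'},v_{t''})=x^{-t'}(xw)^{-t''}N(t'-t,\,t''-t').\]
The Pl\"ucker relation gives
\[F_A-F_{(2,r-2)}=U\,N(1,r),\qquad G_A-G_{(2,r-2)}=U\,N(2,r).\]
Here $U$ is, up to sign, a monomial times $N(1,r-2)/\big(N(1,r-1)N(2,r-2)\big)$, so it is a unit along $Z_B$. The first identity shows that $F_{A'}=F_{(2,r-2)}$ on $Z_B$, whence $A'=(2,r-2)$.

In (\ref{y2}), subtract the coefficient of $z^0$ from that of $z$. For $\log(N_\lambda/N_\mu)$ the result is
\[\frac{U\,N(2,r)}{N(1,r)}\Big(N(3,r)-\frac{F_A+F_{A'}}2\,N(2,r)\Big).\]
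This has to be regular, so $N(3,r)=F_AN(2,r)$ on $Z_B$. However, on $Z_B$ we have $v_0=F_Av_1+\gamma v_{r+1}$ with $\gamma\neq0$, and therefore $v_{-2}=F_Av_{-1}+\gamma v_{r-1}$. Thus
\[[-2,1,r+1]-F_A[-1,1,r+1]=-\gamma\,[1,r-1,r+1].\]
The left side is a monomial times $N(3,r)-F_AN(2,r)$. The right side is non-zero on $Z_B$ by (N3), since $(r-2,2)\neq(1,r)$.

\smallskip\noindent
{\em Case 3: $r\leq2$, and some inner label equals $2$.} Expand in $w$, and use the divisor $x=\zeta$, with $\zeta$ of order $2$. By (\ref{special}), the constant term vanishes there only for the weights of class $1$ with $\{a,c\}=\{1,2\}$, and the zero is simple. So (\ref{lowest}) vanishes at $x=\zeta$, with $(a,c)=(1,2)$ and $0<k<2$. Its coefficient of $y^0$ gives $\epsilon_2(1-\zeta)(1-\zeta^k)=0$. Its coefficient of $y$ then gives $\epsilon_1(1-\zeta^k)(1-\zeta^3)=0$. Hence $\epsilon_1=\epsilon_2=0$, a contradiction.

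\smallskip\noindent
{\em Case 4: $r\leq1$, and no inner label equals $2$.} Use the divisor $y=\zeta$ in the same way, with $\zeta$ of order $1$. We find that $M(1+k,1)$ vanishes on it, for some $0<k<1$. But its coefficient of $x^{1+k}z^0$ there is $-(1-\zeta^k)\neq0$.

\smallskip
This completes the proof of Theorem \ref{sym}. \qed

\section{Arbitrary subalgebras}

We prove Theorem \ref{generic}. Let $S$ be the subtorus of the simply connected group with Lie algebra $\fs$. Let $\iota:\fs\to\fh$ be the inclusion, and put
\[\Omega=W\iota\subset E={\rm Hom}(\fs_\Q,\fh_\Q).\]
The set $\Omega$ has barycentre $0$. It spans $E$, because $W$ acts absolutely irreducibly on $\fh$.

Let $\Phi_0$ be the set of roots vanishing on $\fs$. Apply the product of the derivatives along the positive coroots of $\Phi_0$ to the Weyl character formula, and restrict to $\fs$. With $l=\lambda+\rho$, we get $\chi_\lambda|_S=A_l/A_\rho$, where
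\[A_l=\sum_{\omega\in\Omega}c_\omega(l)e^{l\circ\omega},\qquad c_{w\iota}(l)=\epsilon(w)\prod_{\alpha\in\Phi_0^+}\langle l,w\alpha^\vee\rangle\neq0 .\]
The function $A_\rho$ is a non-zero multiple of $\prod(e^{\alpha/2}-e^{-\alpha/2})$, taken over the positive roots outside $\Phi_0$.

\subsection{An irreducibility result}

\begin{lemma}\label{polytope}
If $\dim\fs\geq2$, then every Laurent polynomial $f$ with support exactly $\Omega$ is irreducible, in the group algebra of any lattice containing $\Omega$.
\end{lemma}

\begin{proof}
Let $f=gg'$. Each $\omega\in\Omega$ is a vertex of $\conv\Omega$. So it is uniquely a sum $p_\omega+p'_\omega$ of points of the Newton polytopes of $g$ and $g'$. For $h\in\fs_\R$, the point $\omega h$ is likewise a vertex of $\conv(Wh)$. Hence $\omega h=\omega'h$ implies $p_\omega h=p_{\omega'}h$. Identify $\fh$ with $\fh^*$. For each root $a$ with $a\circ\omega\neq0$, we can therefore write
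\[p_\omega-p_{s_a\omega}=(a^\vee\circ\omega)\otimes u_\omega(a),\qquad u_\omega(a)\in\fh .\]

{\em Step 1.} Suppose that $a\circ\omega$ and $b\circ\omega$ are independent. Let $W'$ be the dihedral group of the roots in the plane of $a,b$. Consider families $(q_w)_{w\in W'}$ of linear forms on this plane, such that $q_w-q_{s_cw}$ is a multiple of $c\circ w$ for every root $c$ of the plane. The values at two rotations determine the values at all reflections, and then at all rotations. So these families form a space of dimension at most four, and they are all of the form $q_w=\xi\circ w+\eta$.

Apply this to the coordinates of $p_{w\omega}-p_\omega$. We get $p_{w\omega}=Tw\omega+C$ for $w\in W'$, with $T$ linear and $C$ constant. Thus $u_\omega$ is linear on the roots of the plane, and $u_{s_b\omega}(a)=u_\omega(a)$.

{\em Step 2.} Fix $\omega$. We show that $u=u_\omega$ extends linearly to $\fh$. Working one coordinate at a time, we may take $u$ to be scalar valued. Sort the roots with $a\circ\omega\neq0$ into classes, according to the line spanned by $a\circ\omega$. There are at least two classes.

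Fix a class, and let $\fn$ be the sum of the root spaces of the other classes. The complementary Levi subalgebra acts faithfully on $\fn$, since the kernel is an ideal of $\fg$. Let $D$ act on each root space of $\fn$ by the value of $u$. For a root vector $e_a$ in the fixed class, Step 1 gives $[D,\ad e_a]=u(a)\ad e_a$ on $\fn$. Let $a,b$ be in the class, with $a+b$ a root. Taking commutators, we find that
\[u(c+a+b)-u(c)=u(a)+u(b)\]
whenever $c$ and $c+a+b$ are roots of $\fn$. By faithfulness, such a root $c$ exists.

It follows that $u(a+b)=u(a)+u(b)$ when $a+b$ is in the class. It also follows that, for a root $\zeta$ with $\zeta\circ\omega=0$, the difference $u(c+\zeta)-u(c)$ does not depend on $c$. Call it $u(\zeta)$. Taking commutators again shows that $u$ is additive on such roots. So $u$ is additive on all of $\Phi$, and hence linear.

The linear maps $u_\omega$ and $u_{s_b\omega}$ agree on the roots outside a proper subspace, and these roots span $\fh$. Hence $u_\omega=T$ is independent of $\omega$, and $p_\omega=T\omega+C$ for all $\omega$.

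{\em Step 3.} Take a general $h\in\fs_\R$, which we may assume to be dominant. At least two simple roots $\alpha_i$ are non-zero on $h$. For these, each segment $[wh,ws_ih]$ is an edge of $\conv(Wh)$, so $w\alpha_i$ is an eigenvector of $T$. These eigenvectors form an irreducible root system of full rank. Hence $T$ is a scalar.

So the Newton polytopes of $g$ and $g'$ are homothetic to $\conv\Omega$. If neither is a point, the part of $f$ on any face of positive dimension is reducible. A trinomial with affinely independent exponents is irreducible, so it is enough to find a triangular face.

Faces of $\conv(Wh)$ pull back to faces of $\conv\Omega$. If a simple bond joins a simple root vanishing on $h$ to one which does not, we get a triangle at once. Otherwise the simple roots not vanishing on $h$ form a connected diagram, and two adjacent ones have independent restrictions to $\fs$. The corresponding face is isomorphic to the convex hull of a dihedral group of order at least six in ${\rm End}(\R^2)$. This is the convex hull of two regular polygons, centred at $0$ in complementary planes, and it has triangular faces.
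\end{proof}

\subsection{Proof of Theorem \ref{generic}}
We use the following theorem of Zilber, in the form given in \cite[Theorem 4.6]{Ki}.

\smallskip
{\em Let $(Y_c)$ be an algebraic family of subvarieties of a complex torus $U$. There is a finite set of proper algebraic subgroups of $U$ with the following property. For every $c$ and every coset $K$ of an algebraic subgroup, each component of $Y_c\cap K$ of dimension greater than $\dim Y_c+\dim K-\dim U$ lies in a coset of one of these subgroups.}
\smallskip

We shall remove finitely many proper Zariski closed sets of weights, including $\{0\}$, and take for $\Pi$ a polynomial vanishing on them. For each remaining $l=\lambda+\rho$ we find a component $Z$ of $A_l=0$ such that, for any dominant $\mu$, the function $A_{\mu+\rho}$ vanishes on $Z$ only if $\mu\in\Gamma_\fs\lambda$. The theorem then follows by comparing orders of vanishing along $Z$.

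Let $\T$ be the torus with character group $\Z\Omega$, and put $f_l=\sum c_\omega(l)X^\omega$. Then $A_l=f_l\circ j_l$, where $j_l:S\to\T$ is dual to $e\mapsto l\circ e$ and has finite kernel.

{\em Choice of $Z$.} Suppose that every component of $A_l=0$ is a coset. Then $A_l$ is a monomial times a product of polynomials in single characters, with distinct directions. There are at least two directions, because $A_\rho$ divides $A_l$, and there are at most $|\Omega|^2$. Up to a constant and a monomial, each factor is the part of $A_l$ on an edge of its Newton polytope. This identity involves only sums of a bounded number of elements of $\pm\Omega$. For $l$ outside finitely many hyperplanes, $e\mapsto l\circ e$ is injective on such sums. The identity then lifts to a factorization of $f_l$, contrary to Lemma \ref{polytope}. So we may choose a component $Z$ which is not a coset.

{\em Comparison of two weights.} Apply the quoted theorem to $\T^2$, and to the family $Y_{c,c'}$ defined by $\sum c_\omega X^\omega=0$ on the first factor and $\sum c'_\omega X^\omega=0$ on the second. Apply it again to the identity component $U$ of each subgroup obtained, with the family $U\cap Y_{c,c'}$, and so on. This produces a finite set of subtori of $\T^2$, in which we include $\T^2$. We remove those $l$ for which $j_l(S)\subset{\rm pr}_1(U)\neq\T$ for some $U$ in the set.

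Suppose that $A_{l'}$ vanishes on $Z$, where $l'=\mu+\rho$, and put $j=(j_l,j_{l'})$. Let $U$ be a minimal member of our set containing $j(S)$. If $U\cap Y_{c(l),c(l')}$ had codimension at least two in $U$, then the hypersurface $j(Z)$ of $j(S)$ would lie in a coset of a smaller member $U'$. As $Z$ is not a coset, this would force $j(S)\subset U'$. So $f_l\circ{\rm pr}_1$ and $f_{l'}\circ{\rm pr}_2$ have a common factor on $U$.

The first of these is irreducible by Lemma \ref{polytope}, since ${\rm pr}_1$ is onto. The second is non-zero, so its Newton polytope has dimension at least $\dim E$. Hence ${\rm pr}_2$ is also onto, and the second is irreducible too. Both supports have barycentre zero, so the two polynomials are proportional. Thus there is a linear automorphism $\Theta$ of $E$ preserving $\Omega$, and a constant $\kappa$, such that
\begin{equation}\label{theta}
l\circ e=l'\circ\Theta e\quad(e\in E),\qquad c_\omega(l)=\kappa\,c_{\Theta\omega}(l')\quad(\omega\in\Omega).
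\end{equation}

There are only finitely many such $\Theta$. If the first equation is solvable only for $l$ in a proper subspace, remove that subspace. Otherwise its solution is $l'=\tau l$, for an invertible rational linear map $\tau$. If the second equation then holds only on a proper closed set, remove that set.

In the remaining case (\ref{theta}) holds identically, with $\kappa$ a rational function of $l$. The polynomials $c_\omega$ have no common factor, since $\Phi_0$ contains no $W$-orbit. So $\kappa$ is constant, and $A_l=\kappa A_{\tau l}$ for all $l\in\fh^*$. The lowest Taylor term of $A_l$ at the origin is proportional to $\prod_{\alpha>0}\langle l,\alpha^\vee\rangle$. Hence $\tau$ permutes the root hyperplanes. By (\ref{theta}), $\tau$ also preserves the invariant quadratic form $\sum_\omega l(\omega h)^2$, where $0\neq h\in\fs_\R$.

A rational orthogonal map cannot take a short root to a multiple of a long root. So $\tau$ is an automorphism of $\Phi$. It takes $\lambda+\rho$ to $\mu+\rho$, so it is a diagram automorphism. By (\ref{theta}) its transpose preserves $\Omega$. Hence $\tau\in\Gamma_\fs$, as required. \qed

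\begin{remark}\label{principal}
Theorem \ref{generic} fails for the principal $\mathfrak{sl}_2$ whenever $\fg$ has rank $r\geq2$. For any $\Pi\neq0$, there are about $X^r$ weights with labels at most $X$ and $\Pi(\lambda)\neq0$. By the Weyl denominator formula, their restricted characters lie in the multiplicative group generated by a variable $t$ and $O(X)$ binomials $1-t^k$. So for large $X$ there are non-trivial relations among them, even after we identify weights which differ by a diagram automorphism.
\end{remark}

\end{document}
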